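\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\cantor}{2^\gw}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Coll}{\mathrm{Coll}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Preservation of capacities without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Suslin proper forcings and the classical tree forcings, I prove in ZFC that preservation of a
strongly subadditive capacity or a pavement submeasure on analytic sets passes to countable support
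iterations. If $\mathbf{\Sigma}^1_2$ sets are Lebesgue measurable, the same holds for arbitrary sets.
In $L$ the theorem for capacities fails at a coanalytic set.
\end{abstract}

\section{Introduction}

Zapletal \cite{z:two} proved from large cardinals that if a universally Baire proper real forcing
preserves a strongly subadditive capacity or a pavement submeasure, then its countable support
iterations preserve it too. He asked whether the large cardinals can be removed. I will treat this
question for a class of forcings which includes the Suslin proper forcings and the classical tree
forcings. The answer depends on which sets are being measured.

\begin{definition}
A \emph{capacity} on a Polish space $X$ is a monotone function $c:\cP(X)\to[0,\infty]$ which vanishes at
$\emptyset$, is continuous in countable increasing unions, and is finite and outer regular at compact
sets. It is \emph{outer regular} if $c(A)$ is the infimum of the capacities of the open supersets of $A$
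for every $A$, and \emph{strongly subadditive} if $c(A\cup B)+c(A\cap B)\leq c(A)+c(B)$ for all $A,B$.
A \emph{pavement submeasure} is a function
$\mu(A)=\inf\{\sum_{n\in W}w_n:A\subset\bigcup_{n\in W}u_n\}$, where the $u_n$, $n\in\gw$, are Borel
sets and the $w_n$ are nonnegative reals.
\end{definition}

From now on $\phi$ is either an outer regular strongly subadditive capacity or a pavement submeasure.
It is coded by a real, so it can be reinterpreted in other models. A forcing \emph{preserves $\phi$ on
$A$} if it forces that the old set of points $\check A$ keeps its value. It \emph{preserves $\phi$} if
this holds for all $A\subset X$.

A \emph{candidate} is a countable transitive model of ZFC without the power set axiom, in which
$\beth_\gw$ exists and which contains the codes of the objects under discussion.

\begin{definition}\label{def:local}
Let $P$ be a forcing with an analytic set of conditions and an analytic ordering. Let $\bowtie$ be a
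coanalytic relation such that $q\bowtie s$ implies that $q$ and $s$ are compatible. Call $q$ a
\emph{master condition} for a candidate $M$ if for every $q'\leq q$,
\begin{enumerate}
\item every dense subset of $P\cap M$ in $M$ contains some $s$ with $q'\bowtie s$;
\item if $s\in P\cap M$ is compatible with $q'$, then $q'\bowtie s$.
\end{enumerate}
The forcing is \emph{locally Suslin proper} if there is a relation $\bowtie$ such that in every generic
extension, for every candidate $M$, every $p\in P\cap M$ extends to a master condition for $M$.
\end{definition}

A forcing which is Suslin proper \cite{js} in all generic extensions qualifies, with compatibility
itself as $\bowtie$. So do the Sacks, Silver, Miller and Laver forcings; see
Proposition~\ref{prop:trees}. Write $P_\alpha$ for the countable support iteration of $P$ of length
$\alpha$. The first theorem is a theorem of ZFC.

\begin{theorem}\label{thm:zfc}
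If a locally Suslin proper forcing $P$ preserves $\phi$ on Borel sets, then every $P_\alpha$ preserves
$\phi$ on analytic sets.
\end{theorem}

In particular, if $\phi(X)>0$ then the ground model points form a $\phi$-positive set in every iterated
extension. This is the conclusion needed in the usual applications to cardinal invariants.

\begin{theorem}\label{thm:all}
Assume that every $\mathbf{\Sigma}^1_2$ set of reals is Lebesgue measurable. If a locally Suslin proper
forcing $P$ preserves $\phi$ on Borel sets, then every $P_\alpha$ preserves $\phi$ on all sets.
\end{theorem}

The assumption follows from $\mathrm{MA}_{\aleph_1}$, is compatible with CH, and has no large cardinal
strength. It is made in the ground model only, as is the preservation hypothesis on $P$. It cannot
simply be omitted.

\begin{theorem}\label{thm:L}
Assume $V=L$. There are an outer regular strongly subadditive capacity $c$ on $\cantor$, a coanalytic
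set $C$ with $c(C)=1$, a locally Suslin proper forcing $P$ consisting of trees, and a condition
$p\in P_\gw$ such that
\begin{enumerate}
\item $P$ preserves $c$, and so does $P_n$ below $p\res n$ for every $n\in\gw$;
\item $p\Vdash c(\check C)=0$.
\end{enumerate}
\end{theorem}

An analytic family of trees is universally Baire, so Theorem 1.3 of \cite{z:two} becomes false in $L$
when its large cardinal assumption is deleted. For locally Suslin proper forcings its conclusion is
independent of ZFC. Moreover, analytic sets cannot be replaced by coanalytic sets in
Theorem~\ref{thm:zfc}.

The earlier ZFC results closest to these concern outer Lebesgue measure. Theorem 2.3 of \cite{z:two}
covers iterable $\mathbf{\Pi}^1_1$ on $\mathbf{\Sigma}^1_1$ ideals. Kellner and Shelah \cite{ks} cover
the larger class of nep forcings, assuming preservation in sufficiently many generic extensions. I use
Shelah's device of collapsing a model internally while keeping a given point large over it
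\cite{sh:nep,kellner}. For Lebesgue measure that point is a random real, hence generic over the model.
A set of positive capacity need not contain any generic points, and the remote points of
Section~\ref{sec:remote} serve as a substitute.

Some matters remain open. The forcing class here is smaller than the class treated in \cite{z:two} with
large cardinals. I have not determined whether the assumption of Theorem~\ref{thm:all} is the weakest
possible, or whether Theorem~\ref{thm:L} has an analogue for pavement submeasures. In
Theorem~\ref{thm:L} each iterand selected by $p$ preserves $c$ over the model in which it is used; I do
not claim that $P$ preserves $c$ in every generic extension.

For countable support iterations I follow \cite{tools}, adjoining a largest condition where needed.
Forcing over a model is always computed in that model, and names for reals are nice names. The symbols
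$\leq_T$ and $\leq_h$ denote Turing and hyperarithmetic reducibility. For a tree $T$ and $t\in T$, the
tree $T\res t$ consists of the nodes of $T$ comparable with $t$.

\section{Remote points}\label{sec:remote}

The two kinds of functions can be treated together. In the capacity case let $u_n$, $n\in\gw$, be a
basis of open sets of finite capacity. For $W\subset\gw$ put $O(W)=\bigcup_{n\in W}u_n$. The
\emph{weight} $w(W)$ is $c(O(W))$ in the capacity case and $\sum_{n\in W}w_n$ in the pavement case. In
both cases $w$ is monotone, $w(W)$ is the supremum of the weights of the finite subsets of $W$,
\[w(V\cup W)+w(V\cap W)\leq w(V)+w(W),\]
and $\phi(A)=\inf\{w(W):A\subset O(W)\}$. These formulas define $w$ and $\phi$ in other models from the
weights of finite sets and the codes of the $u_n$.

For $W$ of finite weight write
\[w(V\mid W)=w(V\cup W)-w(W),\qquad \phi(A\mid W)=\inf\{w(V\mid W):A\subset O(V\cup W)\}.\]
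The number $w(V\mid W)$ decreases as $W$ grows. Consequently, whenever the terms are defined,
\[w(V\mid W)\leq w(V\mid W')+w(W'\mid W),\qquad
w\Bigl(\bigcup_iV_i\Bigm|\bigcup_iW_i\Bigr)\leq\sum_iw(V_i\mid W_i).\]
I will use these inequalities without comment. The proof of the following lemma is postponed to
Section~\ref{sec:abs}.

\begin{lemma}\label{lem:abs}
If $M$ is a candidate or an inner model, $W\in M$ has finite weight, and $C$ is an analytic set coded in
$M$, then $\phi^M(C\mid W)=\phi(C\mid W)$. In particular, $\phi(C\mid W)>\eta$ is a
$\mathbf{\Sigma}^1_2$ statement about the codes.
\end{lemma}

In the rest of this section $M$ is a candidate or an inner model, and $x\in X$.

\begin{definition}
An \emph{$x$-family over $M$} is a family $\cE\subset M$ of sets of finite weight such that for every
$W\in\cE$,
\begin{enumerate}
\item $x\notin O(W)$;
\item if $\langle V_k:k\in\gw\rangle\in M$ and $w(V_k\mid W)\to0$, then $V_k\cup W\in\cE$ for some $k$.
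\end{enumerate}
The point $x$ is \emph{remote from $W$ over $M$} if $W$ belongs to such a family.
\end{definition}

Closing an $x$-family under subsets in $M$ gives another $x$-family. Remoteness depends only on the
reals of $M$, and it persists when the universe is enlarged.

Call a set $U$ of finite weight \emph{absorbing for $M$} if, whenever $V\subset U$ and
$\langle V_k\rangle$ are in $M$ and $w(V_k\mid V)\to0$, some $V_k$ is a subset of $U$. In this case
every point outside $O(U)$ is remote over $M$ from every subset of $U$ in $M$.

To construct absorbing sets, define a \emph{rule of level $n$} to be a pair $(F,F')$ of finite subsets
of $\gw$ with $w(F'\mid F)<8^{-n}$. A set $U$ \emph{obeys} the rule if $F\subset U$ implies
$F'\subset U$. Let $R_n$ be the countable collection of all sets of at most $n+1$ rules of level $n$.
A \emph{slalom} is a sequence of sets $S(n)\subset R_n$ with $|S(n)|\leq2^n$. It \emph{captures} $M$ if
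every $f\in M\cap\prod_nR_n$ has $f(n)\in S(n)$ for all but finitely many $n$.

If these functions can be listed as $f_i$, $i\in\gw$, then $S(n)=\{f_i(n):i\leq n\}$ captures $M$. If
every $\mathbf{\Sigma}^1_2$ set is measurable, then for every real $r$ the null Borel sets coded in
$L[r]$ have null union, and consequently some slalom captures $L[r]$; see \cite{bj}, Sections 9.3
and 2.3.

\begin{lemma}\label{lem:absorb}
Let $S$ capture $M$, let $w(W)<\infty$, and let $n_0\in\gw$. The least set $U\supset W$ obeying all
rules which occur in $S(n)$ for $n\geq n_0$ is absorbing for $M$, and
$w(U\mid W)\leq\sum_{n\geq n_0}(n+1)4^{-n}$.
\end{lemma}

\begin{proof}
The set $U$ is obtained by applying the rules one at a time, each at most once. A rule of level $n$
raises the weight by less than $8^{-n}$, and at most $(n+1)2^n$ of them are used. This gives the
estimate.

Let $V$ and $V_k$ be as in the definition of an absorbing set. Passing to a subsequence and enlarging
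the sets, assume that $V\subset V_k$ and $w(V_k\mid V)<8^{-k}/2$. In $M$ write $V_k$ as an increasing
union of finite sets $F_{k,n}$, $n\geq k$, with $F_{k,k}\subset V$ and $w(V_k\mid F_{k,n})<8^{-n}$.
The function $f(n)=\{(F_{k,n},F_{k,n+1}):k\leq n\}$ is captured from some $k\geq n_0$ on. For this $k$,
induction on $n$ gives $F_{k,n}\subset U$. Thus $V_k\subset U$.
\end{proof}

Now let $R\in M$ be a forcing, $s\in R$, and $\dot W\in M$ a name for a set of finite weight. A set
$W\in M$ of finite weight \emph{approximates $\dot W$ below $s$} if for every $\eta>0$ some $s'\leq s$
forces $w(\dot W\mid W)<\eta$. The pair $(s,\dot W)$ is \emph{safe over $M$} if $x$ is remote over $M$
from some such approximation.

\begin{lemma}\label{lem:approx}
If $W\in M$ and $s\Vdash w(\dot W\mid W)\leq\eta$, then some $V\supset W$ with $w(V\mid W)\leq\eta$
approximates $\dot W$ below $s$. Consequently, if $x$ is remote from $W$ over $M$,
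$\langle s_k,\dot W_k\rangle\in M$, and $s_k\Vdash w(\dot W_k\mid W)\leq\eta_k$ with $\eta_k\to0$, then
some pair $(s_k,\dot W_k)$ is safe.
\end{lemma}

\begin{proof}
In $M$ choose decreasing conditions $t_j\leq s$ and increasing finite sets $F_j$ such that $t_j$ forces
$F_j\subset\dot W$ and $w(\dot W\mid F_j)<2^{-j}$. Then $V=W\cup\bigcup_jF_j$ works. For the second
assertion, choose such a set $V_k$ for each $(s_k,\dot W_k)$ and apply the definition of remoteness.
\end{proof}

\begin{lemma}\label{lem:safe}
Suppose that $(s,\dot W)$ is safe over $M$.
\begin{enumerate}
\item If $s\Vdash m\in\dot W$, then $x\notin u_m$.
\item Let $D\in M$ be dense and let $\langle\dot V_k\rangle\in M$ name a sequence of subsets of $\gw$.
There is a safe pair $(s',\dot W')$ with $s'\leq s$ and $s'\in D$, such that the following is forced:
$\dot W\subset\dot W'$, and if $w(\dot V_k\mid\dot W)\to0$ then $\dot V_k\subset\dot W'$ for some $k$.
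\item Let $R$ be an iteration, or a quotient of one, with an initial segment $R'$. There are
$s'\leq s$ and an $R'$-name $\dot V$ such that $(s'\res R',\dot V)$ is safe and $s'\res R'$ forces that
$\dot V$ approximates $\dot W$ below $s'$ in the remaining quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ witness safety. In (1) we have $w(\{m\}\mid W)=0$, so a constant sequence shows that $x$ is
remote from $W\cup\{m\}$.

For the other items choose in $M$ conditions $s_j\leq s$ forcing $w(\dot W\mid W)<2^{-j}$. In (2) take
them in $D$. Let $\dot W_j$ name $\dot W\cup\dot V_k$ for the least $k$ with
$w(\dot V_k\mid\dot W)<2^{-j}$, or $\dot W$ if there is no such $k$. Then
$s_j\Vdash w(\dot W_j\mid W)<2^{1-j}$, and Lemma~\ref{lem:approx} applies.

In (3), use the first part of Lemma~\ref{lem:approx} in the $R'$-extension. It gives names $\dot V_j$
such that $s_j\res R'$ forces that $\dot V_j$ approximates $\dot W$ below $s_j$ and
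$w(\dot V_j\mid W)\leq2^{-j}$. Now apply the second part to the pairs $(s_j\res R',\dot V_j)$.
\end{proof}

The next lemma is related to the universal pseudo-genericity studied by Schilhan \cite{schilhan}.

\begin{lemma}\label{lem:generic}
Suppose that $R\in M$ is infinite, $\cP(R)\cap M$ is countable, and $x$ is remote from $W$ over $M$.
Then there is an $M$-generic filter $H\subset R$ such that $x$ is remote from $W$ over $M[H]$.
\end{lemma}

\begin{proof}
List the dense subsets of $R$ in $M$, and list the names in $M$ for sequences of subsets of $\gw$, each
infinitely often. Start with the safe pair $(1,\check W)$ and apply Lemma~\ref{lem:safe}(2) repeatedly,
obtaining pairs $(s_n,\dot W_n)$. The conditions $s_n$ generate an $M$-generic filter $H$. Let $\cE$
consist of the sets in $M[H]$ contained in some $\dot W_n^H$.

If $m\in\dot W_n^H$, then $s_{n'}\Vdash m\in\dot W_{n'}$ for some $n'\geq n$, so $x\notin u_m$ by
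Lemma~\ref{lem:safe}(1). If $V\in\cE$ and $w(V_k\mid V)\to0$ in $M[H]$, then
$w(V_k\mid\dot W_n^H)\to0$ for all large $n$. At one of these stages a name for the sequence is treated,
and then $V_k\cup V\subset\dot W_{n+1}^H$ for some $k$. Thus $\cE$ is an $x$-family over $M[H]$.
\end{proof}

\section{Iterations}

Fix a locally Suslin proper forcing $P$ which preserves $\phi$ on Borel sets in $V$. I will work in
generic extensions of $V$ and in those of their inner models which contain the codes.

Being a master condition for a given candidate is a $\mathbf{\Pi}^1_1$ property. Therefore the existence
of master conditions for all candidates is a $\mathbf{\Pi}^1_3$ statement, and by Shoenfield
absoluteness it holds in all these models. Compatibility is analytic and hence absolute to candidates,
so a master condition for $M$ forces that $\dot G\cap M$ is an $M$-generic filter.

The preservation hypothesis also has an absolute form. A \emph{test} is a quadruple $(q,E,W,\eta)$,
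where $q\in P$, $E\subset\gw\times P$ is countable, $w(W)<\infty$, and
$w(\{m_1,\dots,m_j\}\mid W)\leq\eta$ whenever $(m_1,s_1),\dots,(m_j,s_j)\in E$ and $q,s_1,\dots,s_j$
have a common extension. Consider the coanalytic set
\[B(q,E)=\{y\in X:\forall q'\leq q\ \exists(m,s)\in E\ (y\in u_m\text{ and }q'\bowtie s)\}.\]

\begin{lemma}\label{lem:test}
In all the models above, for every test $(q,E,W,\eta)$ and every Borel set $C\subset B(q,E)$, we have
$\phi(C\mid W)\leq\eta$.
\end{lemma}

\begin{proof}
Being a test and the inclusion $C\subset B(q,E)$ are $\mathbf{\Pi}^1_1$ properties. By
Lemma~\ref{lem:abs}, the existence of a counterexample is a $\mathbf{\Sigma}^1_2$ statement, so it is
enough to argue in $V$.

Let $\dot U$ name $W\cup\{m:\exists s\in\dot G\ (m,s)\in E\}$. Then $q$ forces
$w(\dot U\mid W)\leq\eta$ and $\check C\subset O(\dot U)$. In the capacity case, preservation on the
Borel set $C\cup O(W)$ gives $\phi(C\cup O(W))\leq w(W)+\eta$. In the pavement case, preservation on
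$C\setminus O(W)$ gives $\phi(C\setminus O(W))\leq\eta$. In each case this is the required inequality.
\end{proof}

The following lemma is the reason for asking that points be remote over an inner model.

\begin{lemma}\label{lem:step}
Work in a generic extension of $V$. Let $I$ be an inner model and $M=H(\kappa)^I$ a candidate, with
$\cP(M)\cap I$ countable. Suppose that $(s,\dot W)$ is safe over $M$ for the forcing $P\cap M$. Then
some $q\leq s$ forces that $g=\dot G\cap M$ is $M$-generic and that $x$ is remote from $\dot W^g$ over
$M[g]$.
\end{lemma}

\begin{proof}
Let $W$ witness safety, and choose in $I$ conditions $s_k\leq s$ forcing $w(\dot W\mid W)<2^{-k}$.
Since $M$ and $I$ have the same reals, Lemma~\ref{lem:generic} gives an $I$-generic filter
$H\subset\Coll(\gw,M)$ such that $x$ is remote from $W$ over $I[H]$.

In $I[H]$ choose master conditions $q_k\leq s_k$ for $M$, and enumerate the names $\dot f_i\in M$ for
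elements of $\prod_nR_n$. For an $M$-generic filter $g\subset P\cap M$, the slalom
$S_g(n)=\{\dot f_i^g(n):i\leq n\}$ captures $M[g]$. Let $U_k(g)$ be the set produced by
Lemma~\ref{lem:absorb} from $S_g$ and $\dot W^g\cup W$. Here $n_0$ depends only on $k$ and is so large
that $w(U_k(g)\mid W)\leq2^{1-k}$ whenever $s_k\in g$.

Membership of $m$ in $U_k(g)$ is witnessed by finitely many elements of $\dot W^g\cup W$ and finitely
many values $\dot f_i^g(n)$. Let $E_k$ consist of the pairs $(m,t)$ such that $t\in P\cap M$ forces such
a witness over $M$. Then $E_k\in I[H]$, and
\[U_k(g)=\{m:\exists t\in g\ (m,t)\in E_k\}\]
for every $M$-generic $g$. It follows that $(q_k,E_k,W,2^{1-k})$ is a test. Put $B_k=B(q_k,E_k)$.

I claim that $x\notin B_k$ for some $k$. Otherwise there is an ordinal $\rho$ such that, for every $k$,
the point $x$ is in the set $B_{k,\rho}$ of points of rank below $\rho$ in a fixed tree representation
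of $B_k$. Pass to a further generic extension in which Lemma~\ref{lem:generic} can be applied to
$\Coll(\gw,\rho)$ over $I[H]$. We obtain $H'$ such that $x$ is remote from $W$ over $I[H][H']$. In that
model the sets $B_{k,\rho}$ are Borel. By Lemma~\ref{lem:test}, the model contains a sequence
$\langle V_k\rangle$ with $B_{k,\rho}\subset O(V_k\cup W)$ and $w(V_k\mid W)\to0$. These inclusions
are absolute, and by remoteness $x\notin O(V_k\cup W)$ for some $k$. This is a contradiction.

Fix $k$ with $x\notin B_k$. There is $q\leq q_k$ such that $q\bowtie t$ fails for every $(m,t)\in E_k$
with $x\in u_m$. Since $q_k$ is still a master condition in the present universe, $q$ is incompatible
with all these conditions $t$. So $q$ forces $x\notin O(U_k(g))$. The set $U_k(g)$ is absorbing for
$M[g]$ and contains $\dot W^g$, which completes the proof.
\end{proof}

I now pass to iterations, following the usual argument for Suslin proper forcing \cite{js,tools}. Write
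$G(\xi)$ for the filter which a generic $G\subset P_\alpha$ adds at coordinate $\xi$. Recall that a
condition belongs to $G$ exactly when each of its coordinates evaluates to a member of the
corresponding $G(\xi)$.

Call a candidate $M$ \emph{$\beta$-suitable} if $\beta\in M$ and $M$ satisfies that $P_\beta$ and
$\beth_\gw(|P_\beta|)$ exist. Its extensions by the forcings $P_\xi^M$, $\xi\leq\beta$, are then
candidates. Fix such an $M$ and an increasing map $i:\beta\to\alpha$, and put
$\xi^*=\sup\{i(\zeta)+1:\zeta<\xi\}$. Say that $G$ \emph{induces} an $M$-generic filter
$g_\xi\subset P_\xi^M$ \emph{via $i$} if
\[g_\xi(\zeta)=G(i(\zeta))\cap M[g_\zeta]\quad\text{for all }\zeta<\xi,\]
where $g_\zeta$ is the restriction of $g_\xi$. An induced filter is unique and is computed from
$G\res\xi^*$. I identify $P_\zeta^M$-names with the corresponding names for the quotient
$P_\zeta^M/g_\xi=\{s\in P_\zeta^M:s\res\xi\in g_\xi\}$.

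\begin{lemma}\label{lem:iterate}
Let $\xi\leq\zeta\leq\beta$. Suppose that $q\in P_{\xi^*}$ forces that a filter $g_\xi$ is induced and
that $\dot s\in P_\zeta^M/g_\xi$.
\begin{enumerate}
\item There is $q'\in P_{\zeta^*}$ with $q'\res\xi^*=q$ which forces that a filter $g_\zeta$ containing
$\dot s$ is induced.
\item Suppose also that we work in a generic extension of $V$, that $M=H(\kappa)^{L[r]}$ with
$\cP(M)\cap L[r]$ countable, and that $q$ forces $(\dot s,\dot W)$ to be safe over $M[g_\xi]$. Then $q'$
can be chosen to force that $x$ is remote from $\dot W^{g_\zeta}$ over $M[g_\zeta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
I prove (2) by induction on $\zeta$, for all $\xi$ at once. For (1), omit all references to safety and
use a master condition in place of Lemma~\ref{lem:step}. The case $\xi=\zeta$ is immediate, since for
the trivial forcing safety implies remoteness.

Lemma~\ref{lem:safe}(3), applied over $M[g_\xi]$, and the induction hypothesis give the following.
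\begin{itemize}
\item[$(*)$] If $\xi\leq\eta<\zeta$, there are $q''\in P_{\eta^*}$ with $q''\res\xi^*=q$ and a name
$\dot s'\leq\dot s$ such that $q''$ forces: $g_\eta$ is induced, $\dot s'\in P_\zeta^M/g_\eta$, and
$(\dot s',\dot W)$ is safe over $M[g_\eta]$.
\end{itemize}
Indeed, the induction hypothesis makes $x$ remote over $M[g_\eta]$ from the approximation supplied by
Lemma~\ref{lem:safe}(3).

If $\zeta=\eta+1$, use $(*)$ and then apply Lemma~\ref{lem:step} in the extension by $P_{i(\eta)}$, with
$I=L[r][g_\eta]$ and the candidate $M[g_\eta]=H(\kappa)^I$. This gives the coordinate $i(\eta)$ of $q'$.

If $\zeta$ is a limit, choose $\xi=\xi_0<\xi_1<\dots$ cofinal in $\zeta$. List the open dense sets
$D_n\in M$ of $P_\zeta^M$, and list the names in $M$ for sequences of subsets of $\gw$, each infinitely
often. The sets $D_n$ remain dense in all the quotients. Starting from $q,\dot s,\dot W$, alternate
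Lemma~\ref{lem:safe}(2) over $M[g_{\xi_n}]$ with $(*)$. We obtain $q_n\in P_{\xi_n^*}$ and names
$\dot s_n,\dot W_n$ such that
\begin{itemize}
\item $q_{n+1}\res\xi_n^*=q_n$;
\item $q_n$ forces that $g_{\xi_n}$ is induced, $\dot s_n\in P_\zeta^M/g_{\xi_n}$, and
$(\dot s_n,\dot W_n)$ is safe over $M[g_{\xi_n}]$;
\item $q_{n+1}$ forces that $\dot s_{n+1}\leq\dot s_n$, $\dot s_{n+1}\in D_n$, and $\dot W_{n+1}$ is
obtained from $\dot W_n$ and the $n$-th name as in Lemma~\ref{lem:safe}(2).
\end{itemize}
Let $q'=\bigcup_nq_n$. In an extension containing $q'$, the conditions $s_n$ generate an $M$-generic
filter $g_\zeta$. Since $s_n\res\xi_m\in g_{\xi_m}$ for all $n$ and $m$, its restrictions are the filters
$g_{\xi_m}$, so it is induced. Exactly as in Lemma~\ref{lem:generic}, the sets in $M[g_\zeta]$ contained
in some $\dot W_n^{g_\zeta}$ form an $x$-family over $M[g_\zeta]$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:zfc} and \ref{thm:all}]
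Suppose that either $A\subset X$ is analytic or all $\mathbf{\Sigma}^1_2$ sets are measurable. Let
$\eps<\phi(A)$, and let $p\in P_\alpha$ force $w(\dot W)<\eps$. It is enough to find $x\in A$ and a
condition forcing both $p\in\dot G$ and $x\notin O(\dot W)$.

Take a countable elementary submodel of a large $H(\theta)$ containing these objects, and let $N$ be its
transitive collapse. Write $\beta,\bar p,\bar W$ for the images of $\alpha,p,\dot W$, and let
$i:\beta\to\alpha$ be the inverse of the collapse. Fix a real $r$ coding $N$ and these images. Let
$\Psi(x)$ be the following statement in the forcing language of $P_\beta$:
\begin{quote}
the generic filter induces, via the identity, an $N$-generic filter $g$ such that $\bar p\in g$ and
$x\notin O(\bar W^g)$.
\end{quote}

First work in $L[r]$. Lemma~\ref{lem:iterate}(1) gives $p_1\in P_\beta^{L[r]}$ forcing that an
$N$-generic filter $g\ni\bar p$ is induced. Let $\dot W_1$ be a name for a set of finite weight which
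$p_1$ forces to equal $\bar W^g$. By Lemma~\ref{lem:approx}, it has an approximation $W\in L[r]$ below
$p_1$ with $w(W)\leq\eps$. Put $M=H(\kappa)^{L[r]}$ for a large regular $\kappa$, and let $V[K]$ be a
generic extension in which $\cP(M)\cap L[r]$ is countable.

Next choose a point $x$ remote from $W$ over $L[r]$. If $\mathbf{\Sigma}^1_2$ sets are measurable,
Lemma~\ref{lem:absorb} gives in $V$ a set $U\supset W$, absorbing for $L[r]$, with $w(U)<\phi(A)$.
Choose $x\in A\setminus O(U)$ in $V$. If $A$ is analytic, make the same choice in $V[K]$, in the
reinterpretation of $A$. This is possible because $L[r]$ has only countably many reals there and
$\phi(A)$ is unchanged by Lemma~\ref{lem:abs}.

The pair $(p_1,\dot W_1)$ is safe over $M$. By Lemma~\ref{lem:iterate}(2), some condition in
$P_\beta^{V[K]}$ forces that an $M$-generic filter containing $p_1$ is induced and that
$x\notin O(\dot W_1)$. Inducing is transitive, so this condition forces $\Psi(x)$. Taking a countable
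elementary submodel in $V[K]$, we see that
\begin{quote}
there is a $\beta$-suitable candidate $M'$ containing $r$ and $x$ in which some condition of $P_\beta$
forces $\Psi(x)$.
\end{quote}
This is a $\mathbf{\Sigma}^1_2$ statement. For analytic $A$ it remains so when prefixed with
$\exists x\in A$. In either case, Shoenfield absoluteness shows that it holds in $V$ for some $x\in A$.

Apply Lemma~\ref{lem:iterate}(1) in $V$ to $M'$ and $i$. We obtain a condition in $P_\alpha$ forcing
that $G$ induces via $i$ an $N$-generic filter $g\ni\bar p$ with $x\notin O(\bar W^g)$. It remains to
check, by induction on $\xi\leq\beta$, that the inverse of the collapse maps $g_\xi$ into $G$. Let $s$ be
a condition in the elementary submodel whose image is in $g_\xi$. Its support is contained in the range
of $i$. For $\zeta<\xi$, the induction hypothesis and the genericity of $g_\zeta$ show that
$s(i(\zeta))$ has the same value under $G$ as its image has under $g$. This value belongs to
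$g(\zeta)\subset G(i(\zeta))$, so $s\in G$. In particular $p\in G$ and $\dot W^G=\bar W^g$, as required.
\end{proof}

\section{Examples}

Incompatibility is not analytic for most tree forcings. The relation $\bowtie$ was introduced to
accommodate them.

\begin{proposition}\label{prop:trees}
Let $P$ be an analytic family of pruned trees on a countable set, ordered by inclusion and closed under
$T\mapsto T\res t$. Suppose that in every generic extension, for every candidate $M$ and $T\in P\cap M$,
there is $T'\leq T$ with this property: whenever $D\in M$ is open dense in $P\cap M$ and $T''\leq T'$,
there are $t\in T''$ and $S\in D$ with $T'\res t\subset S$. Then $P$ is locally Suslin proper.
\end{proposition}

\begin{proof}
Put $T\bowtie S$ if $T\res t\subset S$ for some $t\in T$. The tree $T'$ clearly satisfies (1) of
Definition~\ref{def:local}. For (2), let $T''\leq T'$ and $S\in P\cap M$ have a common extension $T'''$.
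The set of $S'\in P\cap M$ such that $S'\subset S$ or $S'\cap S$ is finite is open dense. Choose such an
$S'$ and $t\in T'''$ with $T'\res t\subset S'$. Then $S'\cap S$ is infinite, so $S'\subset S$ and
$T''\res t\subset S$.
\end{proof}

The standard fusion arguments verify the hypothesis for the Sacks, Silver, Miller and Laver forcings.

The rest of this section proves Theorem~\ref{thm:L}. The forcing will add a null set. A point of $C$ can
stay outside this set only by becoming computable from the generic real and a point of smaller rank.
One step leaves enough room for this, but $\gw$ steps do not.

I begin with the capacity. Identify $\cantor$ with $\F^\gw$. For $A\subset\F^m$ let $H_A(d)$ be the
dimension of the space of functions on $A$ given by polynomials of degree at most $d$, with
$H_A(-1)=0$. For the clopen set $[A]$ determined by $A$, put
\[c([A])=(2/3)^m\sum_{d\geq0}2^{-d-1}H_A(d).\]
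Writing polynomials as $f_0+zf_1$ gives $H_{A\times\F}(d)=H_A(d)+H_A(d-1)$, so the value does not depend
on $m$. In particular $c(\cantor)=1$.

The number $H_A(d)$ is the rank of the set of evaluation functionals at the points of $A$. It is
therefore monotone and strongly subadditive in $A$. By Choquet's theorem \cite{dm}, III.42, every
monotone strongly subadditive finite function on the clopen subsets of $\cantor$ which vanishes at
$\emptyset$ extends to an outer regular strongly subadditive capacity. Denote the extension by $c$.

The numbers $H_A(d)$ are invariant under affine bijections of $\F^m$, and a cylinder of length $j$ has
capacity $(2/3)^j$. Hence
\begin{equation}\label{eq:affine}
c(\{x:h(x\res m)=0\})=(2/3)^j\quad\text{for every affine surjection }h:\F^m\to\F^j.
\end{equation}
Let $|a|$ be the number of ones in $a\in\F^m$. The monomials indexed by the points $a\in A$ with
$|a|\leq d$ have a triangular evaluation matrix on these points, so
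$H_A(d)\geq|\{a\in A:|a|\leq d\}|$. Summing gives $c([A])\geq(2/3)^m\sum_{a\in A}2^{-|a|}=\nu([A])$,
where $\nu$ is the product measure giving the digit $1$ probability $1/3$. By translation invariance,
\begin{equation}\label{eq:nu}
\nu(O+z)\leq c(O)\quad\text{for all open }O\text{ and all }z\in\cantor.
\end{equation}

Let $C=\{x\in\cantor:x\in L_{\gw_1^x}\}$, where $\gw_1^x$ is the first ordinal not recursive in $x$.
This set is $\Pi^1_1$, it has no perfect subset, and every constructible real is recursive in one of
its members \cite{kechris}. The definition shows that $C$ is closed under hyperarithmetic equivalence,
and that $k\leq_hk'$ whenever $k,k'\in C$ and $\gw_1^k\leq\gw_1^{k'}$. Slaman \cite{slaman} showed that
in $L$ this set has full Hausdorff dimension. The next lemma uses the same idea.

\begin{lemma}\label{lem:full}
If $V=L$, then $c(C)=1$.
\end{lemma}

\begin{proof}
Let $O$ be open with $c(O)<1$, and choose $k\in C$ computing a code for $O$. Divide $\gw$ into
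consecutive intervals $I_j$ of length $2j+1$, and let $z$ have the constant value $k(j)$ on $I_j$. For
$\nu$-almost every $u$, zeros are in the majority on all but finitely many $I_j$. By \eqref{eq:nu},
there is $j_0$ such that the $\Pi^0_1(k)$ class of all $u\notin O+z$ with a majority of zeros on every
$I_j$, $j\geq j_0$, is nonempty. Choose a member $u$ arithmetical in $k$ and put $x=u+z$. Then
$x\notin O$ and $k\leq_Tx\leq_hk$, so $x\in C$.
\end{proof}

Fix a $\Pi^1_1$ norm on $C$. There is a $\Sigma^1_1$ relation $\preceq$ such that, for $x\in C$,
$k\preceq x$ holds exactly when $k\in C$ and the norm of $k$ is at most that of $x$. For a real $r$,
call $k$ an \emph{$r$-key for $x$} if $k\preceq x$ and $x\not\leq_hk\oplus r$. This relation is
analytic. The proper initial segments of the norm are Borel and have no perfect subset. Therefore
\emph{every $k\in C$ is an $r$-key for all but countably many $x\in C$}.

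For $m>n$ let $\Sigma_{n,m}$ be the set of affine surjections $h:\F^m\to\F^{n+1}$, and write $h(x)$ for
$h(x\res m)$. Put $\Sigma_n=\bigcup_m\Sigma_{n,m}$. A set $b\subset\Sigma_n$ is \emph{large} if
$\limsup_m|b\cap\Sigma_{n,m}|/|\Sigma_{n,m}|>0$.

\begin{lemma}\label{lem:large}
Let $b\subset\Sigma_n$ be large.
\begin{enumerate}
\item The set $e(b)$ of all $x$ such that $\{h\in b:h(x)=0\}$ is not large is finite. Its members belong
to every candidate containing $b$.
\item Let $\phi$ be a strongly subadditive capacity, and suppose that $\phi(A_h)\leq\eps$ for all
$h\in b$. Then the set of all $y$ such that $\{h\in b:y\notin A_h\}$ is not large has capacity at most
$\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
A uniformly random affine map $\F^m\to\F^{n+1}$ takes uniform, pairwise independent values at distinct
points, and it is onto with probability tending to $1$. By Chebyshev's inequality, the probability that
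it vanishes at none of $q$ given distinct points is at most $2^{n+1}/q$. So if $e(b)$ has $q$ members,
the upper density of $b$ is at most $2^{n+1}/q$. Thus $e(b)$ is finite. Since it is arithmetical in
$b$, its members are hyperarithmetic in $b$.

For (2), given sets $A_1,\dots,A_q$, let $B_j$ consist of the points lying in at least $j$ of them.
Repeatedly replacing two sets by their union and intersection gives
$\sum_j\phi(B_j)\leq\sum_j\phi(A_j)$. Now choose $m_0<m_1<\dots$ along which the density of $b$ is
bounded away from zero, and fix $0<\theta<1$. Let $K_i$ consist of the points lying in $A_h$ for a
proportion at least $\theta$ of the $h\in b\cap\Sigma_{n,m_i}$. The inequality gives
$\phi(K_i)\leq\eps/\theta$. The set in (2) is contained in the increasing union
$\bigcup_j\bigcap_{i\geq j}K_i$, so its capacity is at most $\eps/\theta$. Let $\theta\to1$.
\end{proof}

The conditions will be Miller trees with large splitting; for the connection between such trees and
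Fubini properties of ideals, see \cite{sz}. A \emph{node} is a finite sequence $t$ with
$t(n)\in\Sigma_n$. A nonempty tree of nodes is \emph{large} if every node has a splitting extension and
the set of successors at every splitting node is large. Its \emph{stem} is its first splitting node.

A node \emph{catches} $x$ if its last entry $h$ satisfies $h(x)=0$. A large tree $T$ \emph{avoids $x$
above} $s\in T$ if no proper extension of $s$ in $T$ catches $x$. In this case $x\in e(b)$ for the
successor set $b$ of every splitting node extending $s$.

Say that $T$ \emph{$r$-codes} $x$ if there are an $r$-key $k$ for $x$, a real $v\geq_Tx$, and a function
$\ell$ from a set of nodes into $2$ such that
\begin{itemize}
\item $\ell$ and its domain are recursive in $k\oplus r$;
\item every splitting node of $T$ is labelled by $\ell$;
\item for every $t\in T$, the labels of the initial segments of $t$, read in order, form an initial
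segment of $v$.
\end{itemize}
This property is analytic and passes to large subtrees. It implies $x\leq_Tg\oplus k\oplus r$ for every
branch $g$ of $T$.

\begin{definition}
The forcing $P^r$ consists of the large trees $T$ satisfying
\begin{itemize}
\item[$(\dagger)$] if $x\in C$ and $T$ avoids $x$ above $s$, then $T\res t$ $r$-codes $x$ for some
$t\supset s$ in $T$.
\end{itemize}
The order is inclusion. The forcing $P$ is the disjoint sum of the forcings $P^r$, $r\in\cantor$.
\end{definition}

Tagging each node $t$ with $r\res|t|$ makes $P$ a family of trees ordered by inclusion. It is closed
under restriction to nodes, and each $P^r$ contains the full tree. Avoidance is a Borel relation with
only finitely many $x$ for each $T$ and $s$. By the Lusin--Novikov theorem, the quantifier over $x$ in
$(\dagger)$ can be replaced by a number quantifier. What it governs is analytic, so $P$ is analytic.

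For $x\in C$ and $n\in\gw$, let $D_{x,n}$ consist of the trees $S\in P^r$ such that either $S$ $r$-codes
$x$, or some initial segment of the stem of $S$ of length greater than $n$ catches $x$. This set is open
dense by $(\dagger)$. If a candidate $M$ contains $r$ and $x$, then by analytic absoluteness
$D_{x,n}\cap M$ belongs to $M$ and is open dense there.

Call a large tree $T'$ \emph{$M$-generic} if for every open dense $D\in M$ of $P^r\cap M$, every large
subtree of $T'$ has a node $t$ such that $T'\res t$ is contained in a member of $D$.

\begin{lemma}\label{lem:proper}
If $r\in M$, an $M$-generic tree satisfies $(\dagger)$ for all $x\in C\cap M$. The forcing $P$ is
locally Suslin proper.
\end{lemma}

\begin{proof}
Suppose that an $M$-generic tree $T'$ avoids $x\in C\cap M$ above $s$. Find $t\supset s$ and
$S\in D_{x,|s|}$ with $T'\res t\subset S$. The stem of $S$ is a node of $T'\res t$, so none of its
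initial segments longer than $s$ catches $x$. Hence $S$ $r$-codes $x$, and so does $T'\res t$.

Given $T\in P^r\cap M$, list the open dense sets $D_i\in M$. Choose $S_\emptyset\leq T$ in $D_0$. Given
$S_\sigma$ with stem $t_\sigma$, choose $S_{\sigma h}\leq S_\sigma\res t_\sigma^\frown h$ in
$D_{|\sigma|+1}$ for every successor $h$ at $t_\sigma$. The initial segments of the nodes $t_\sigma$ form
an $M$-generic tree $T'\subset T$. All its successor sets are in $M$, so by Lemma~\ref{lem:large}(1)
every point it avoids is in $M$. Thus $T'\in P^r$, and Proposition~\ref{prop:trees} applies.
\end{proof}

Let $g$ be the generic branch for $P^r$. The fusion just given shows that every real in the extension is
recursive in $g$ together with a ground model real. By \eqref{eq:affine}, the set
\[Z_g=\{x:g(n)(x)=0\text{ for infinitely many }n\}\]
has capacity zero. The density of the sets $D_{x,n}$ gives
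\begin{equation}\label{eq:descent}
x\in C\setminus Z_g\quad\Longrightarrow\quad x\leq_Tg\oplus k\oplus r\text{ for some $r$-key $k$ for }x.
\end{equation}
Call $r$ a \emph{base} if every real is recursive in $k\oplus r$ for some $k\in C$. In $L$ every real is
a base. If $r$ is a base, then $r\oplus g$ is a base in the $P^r$-extension.

\begin{lemma}\label{lem:preserve}
If $r$ is a base, then $P^r$ preserves every outer regular strongly subadditive capacity $\phi$ on
$\cantor$.
\end{lemma}

\begin{proof}
Use the notation of Section~\ref{sec:remote}, with the $u_n$ enumerating the clopen sets. Suppose that
$T\Vdash w(\dot W)<\eps$ and $\phi(A)>\eps$. I will find $y\in A$ and $T'\leq T$ forcing
$y\notin O(\dot W)$.

Let $N$ be a countable elementary submodel of a large structure containing these objects, and list its
open dense subsets of $P^r$ as $D_i$, $i\in\gw$. I first construct conditions $T_\sigma\in N$ and
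approximations $W_\sigma\in N$ of $\dot W$ below them, indexed by certain finite sequences $\sigma$ of
pairs $(j,h)$. Start with $T_\emptyset=T$ and $w(W_\emptyset)\leq\eps$.

Each approximation is produced in $N$ by the proof of Lemma~\ref{lem:approx}, along a decreasing
sequence of conditions which may be taken to have strictly increasing stems. Given $\sigma$, branch off
from that sequence at the stem of its $j$-th term, and extend into $D_{|\sigma|}$. This gives conditions
$S_{\sigma j}\leq T_\sigma$ in $D_{|\sigma|}\cap N$, $j\in\gw$, with pairwise incomparable stems
$t_{\sigma j}$, such that
\[S_{\sigma j}\Vdash w(\dot W\mid W_\sigma)<2^{-j}.\]
Let $b_{\sigma j}$ be the successor set of $S_{\sigma j}$ at its stem. For $h\in b_{\sigma j}$ put
$T_{\sigma jh}=S_{\sigma j}\res t_{\sigma j}^\frown h$, and choose the approximation
$W_{\sigma jh}\supset W_\sigma$ with $w(W_{\sigma jh}\mid W_\sigma)\leq2^{-j}$.

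Label $t_{\sigma j}$ with the parity of $j$, and label no other nodes. Since $r$ is a base, this
labelling is recursive in $k\oplus r$ for some $k\in C$. Only countably many $x\in C$ fail to have $k$
as an $r$-key. Choose points $x_i\notin N$, $i\in\gw$, so that each of these exceptional points outside
$N$ occurs infinitely often. Since $e(b_{\sigma j})\subset N$, the sets
\[b'_{\sigma j}=\{h\in b_{\sigma j}:h(x_{|\sigma|})=0\}\]
are large.

Take a candidate $M$ containing the systems $\langle W_\sigma\rangle$ and
$\langle b'_{\sigma j}\rangle$. By Lemma~\ref{lem:absorb}, some $y\in A$ is remote from $W_\emptyset$
over $M$. Call $\sigma$ \emph{good} if $y$ is remote from $W_\sigma$ over $M$, and put
$b''_{\sigma j}=\{h\in b'_{\sigma j}:\sigma jh\text{ is good}\}$.

\begin{claim}
If $\sigma$ is good, then $b''_{\sigma j}$ is large for some even $j$ and for some odd $j$.
\end{claim}

By Lemma~\ref{lem:generic}, there is a generic extension $M[H]$ in which the reals of $M$ are countable
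and over which $y$ is still remote from $W_\sigma$. In $M[H]$ choose sets $U_{jh}\supset W_{\sigma jh}$,
absorbing for $M$, with $w(U_{jh}\mid W_\sigma)\leq2^{1-j}$. Let $F_j$ be the Borel set of all $y'$
such that $\{h\in b'_{\sigma j}:y'\notin O(U_{jh})\}$ is not large. It contains $O(W_\sigma)$, and
Lemma~\ref{lem:large}(2) in $M[H]$ gives $\phi(F_j)\leq w(W_\sigma)+2^{1-j}$. So $M[H]$ contains a
sequence $\langle V_j\rangle$ with $F_j\subset O(V_j)$ and $w(V_j\mid W_\sigma)\to0$. Apply remoteness
separately to its even and odd terms. We get $y\notin F_j$ for some $j$ of each parity. Since
$y\notin O(U_{jh})$ implies that $\sigma jh$ is good, the claim follows.

Choose $v\in\cantor$ computing every point of $e(b''_{\sigma j})$ for every large $b''_{\sigma j}$.
There are only countably many such points. Build $T'$ as follows, starting from $\sigma=\emptyset$. At a
good $\sigma$, choose $j$ of parity $v(|\sigma|)$ with $b''_{\sigma j}$ large. Pass to $t_{\sigma j}$,
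keep exactly the successors $h\in b''_{\sigma j}$, and continue from each $\sigma jh$. The result is a
large subtree of $T$ which is generic for the transitive collapse of $N$. Its splitting nodes are
labelled, and the labels along each branch spell $v$.

To check $(\dagger)$, suppose that $T'$ avoids $x\in C$ above some node. If $x\in N$, use
Lemma~\ref{lem:proper}. Otherwise $x$ is not among the points $x_i$ listed infinitely often, because
those are caught infinitely often along every branch. So $k$ is an $r$-key for $x$. Moreover $x$ lies in
one of the sets $e(b''_{\sigma j})$, so $x\leq_Tv$. Hence $T'$ itself $r$-codes $x$. This proves
$T'\in P^r$.

Finally, suppose that $T''\leq T'$ forces $m\in\dot W$. Some $D_i$ consists of conditions deciding this
statement. The tree $T''$ is compatible with $T_\sigma$ for some good $\sigma$ of length $i+1$, so
$T_\sigma\Vdash m\in\dot W$. As $W_\sigma$ is an approximation below $T_\sigma$, we have
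$w(\{m\}\mid W_\sigma)=0$, and remoteness gives $y\notin u_m$. Thus $T'\Vdash y\notin O(\dot W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
In $L$ every real is a base, so $P$ preserves $c$ by Lemma~\ref{lem:preserve}. Let $g_n$ be the $n$-th
generic branch, and put $r_0=0$ and $r_{n+1}=r_n\oplus g_n$. Let $p\in P_\gw$ choose at coordinate $n$
the full tree in $P^{r_n}$. Below $p$, each $r_n$ is a base in the $n$-th intermediate model. So every
iterand preserves $c$ over its own ground model, and (1) follows.

Work in an extension containing $p$. For $x\in C$ put
\[\rho_n(x)=\min\{\gw_1^k:k\in C,\ x\leq_hk\oplus r_n\},\]
which is defined since $k=x$ is allowed. Suppose that $x\notin Z_{g_n}$, and let $k$ be given by
\eqref{eq:descent}. Then $\rho_{n+1}(x)\leq\gw_1^k$. Also $\gw_1^k<\rho_n(x)$: otherwise
$x\leq_hk'\oplus r_n$ for some $k'\leq_hk$, contrary to $k$ being an $r_n$-key for $x$. Thus
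$\rho_{n+1}(x)<\rho_n(x)$. This cannot happen for every $n$, so $C\subset\bigcup_nZ_{g_n}$ and
$c(C)=0$ in the extension. In the ground model $c(C)=1$ by Lemma~\ref{lem:full}.
\end{proof}

\section{Absoluteness}\label{sec:abs}

It remains to prove Lemma~\ref{lem:abs}. The argument is a variation on the usual proof of
capacitability.

Let $M$, $C$ and $W$ be as in the lemma. An inclusion $C\subset O(V)$ is a $\mathbf{\Pi}^1_1$
statement, so $\phi(C\mid W)\leq\phi^M(C\mid W)$. For the converse, suppose that $U\supset W$ and
$w(U\mid W)<\phi^M(C\mid W)$. I must find a point of $C$ outside $O(U)$.

In $M$, take a continuous parametrization of the analytic set
$\{(x,\{n:x\in u_n\}):x\in C\}$ by a closed subset of the Baire space. Its code gives analytic sets
$C_t$, $t\in\gw^{<\gw}$, with the following properties in both $M$ and the universe:
\begin{itemize}
\item $C_\emptyset=C$ and $C_t=\bigcup_iC_{t^\frown i}$;
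\item for $n<|t|$, the set $C_t$ is contained in $u_n$ or disjoint from it;
\item if the sets along a branch are nonempty, then they have a common point.
\end{itemize}

Let $F$ range over the sets with $W\subset F\subset U$ and $F\setminus W$ finite. They all belong to
$M$. Call $(t,F)$ \emph{heavy} if $\phi^M(C_t\mid F)>w(U\mid F)$. The pair $(\emptyset,W)$ is heavy.
Enlarging $F$ to $F'$ preserves heaviness, because
\[\phi^M(C_t\mid F)\leq\phi^M(C_t\mid F')+w(F'\mid F).\]

\begin{claim}
If $(t,F)$ is heavy, then some pair $(t^\frown i,F')$ is heavy.
\end{claim}

\begin{proof}
Choose rationals $\delta>0$ and $\rho$ with $\phi^M(C_t\mid F)>w(U\mid F)+2\delta$ and
$w(U)\leq\rho<w(U)+\delta$. Suppose that the claim fails. Since $w(U\mid F')$ tends to zero as $F'$
increases to $U$, there is a sequence $F\subset F_0\subset F_1\subset\dots$ of finite extensions of $W$
such that
\[w(F_i)\leq\rho\quad\text{and}\quad\phi^M(C_{t^\frown i}\mid F_i)<\delta2^{-i-1}\quad\text{for all }i.\]
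Such sequences, without the requirement $F_i\subset U$, are the branches of a countable tree in $M$. By
absoluteness of wellfoundedness, $M$ contains one. Combining the corresponding covers in $M$, we get
$V\supset F$ with $C_t\subset O(V)$ and $w(V)\leq\rho+\delta<w(U)+2\delta$. This contradicts the choice
of $\delta$.
\end{proof}

By the claim there are $z\in\gw^\gw$ and sets $F_n$ such that every pair $(z\res n,F_n)$ is heavy. The
sets $C_{z\res n}$ are nonempty, so they have a common point $x\in C$. Suppose that $x\in u_m$ with
$m\in U$, and take $n>m$. Then $C_{z\res n}\subset u_m$, so $\phi^M(C_{z\res n}\mid F_n\cup\{m\})=0$,
although the pair $(z\res n,F_n\cup\{m\})$ is heavy. Hence $x\notin O(U)$.

Finally, $\phi(C\mid W)>\eta$ holds exactly when it holds in some candidate containing the parameters,
and this is a $\mathbf{\Sigma}^1_2$ statement. Lemma~\ref{lem:abs} follows.

\begin{thebibliography}{99}

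\bibitem{bj} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line},
A K Peters, 1995.

\bibitem{dm} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential}, North-Holland, 1978.

\bibitem{tools} M. Goldstern, Tools for your forcing construction, in \emph{Set Theory of the Reals},
Israel Math. Conf. Proc. 6 (1993), 305--360.

\bibitem{js} J. Ihoda (H. Judah) and S. Shelah, Souslin forcing, \emph{J. Symbolic Logic} 53 (1988),
1188--1207.

\bibitem{kechris} A. S. Kechris, The theory of countable analytical sets, \emph{Trans. Amer. Math.
Soc.} 202 (1975), 259--297.

\bibitem{kellner} J. Kellner, Preserving non-null with Suslin$^+$ forcings, \emph{Arch. Math. Logic} 45
(2006); arXiv:math/0211385.

\bibitem{ks} J. Kellner and S. Shelah, Preserving preservation, \emph{J. Symbolic Logic} 70 (2005),
914--945; arXiv:math/0405081.

\bibitem{sz} M. Sabok and J. Zapletal, Forcing properties of ideals of closed sets, \emph{J. Symbolic
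Logic} 76 (2011), 1075--1095.

\bibitem{schilhan} J. Schilhan, Universal domination and idealized forcing, arXiv:2608.18964.

\bibitem{sh:nep} S. Shelah, Properness without elementaricity, \emph{J. Appl. Anal.} 10 (2004);
arXiv:math/9712283.

\bibitem{slaman} T. A. Slaman, On capacitability for co-analytic sets, \emph{New Zealand J. Math.} 52
(2021), 865--869.

\bibitem{z:two} J. Zapletal, Two preservation theorems, arXiv:math/0502047.

\end{thebibliography}

\end{document}
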